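\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,textwidth=6.25in,textheight=9in,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tp}{tp}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\concat}{\mathbin{{}^\frown}}
\newcommand{\cN}{\mathcal N}

\title[Indiscernible extraction with logarithmically many exponentials]{Indiscernible extraction with logarithmically many exponentials in NIP theories with bounded $k$-splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Watson proved that in a theory with bounded $k$-splitting, every sequence of finite tuples of length $\beth_{k-1}(\lambda)^+$ has an indiscernible subsequence of length $\lambda^+$, provided $\lambda^{|T|}=\lambda$. We extend this to infinite tuples, and then show that for NIP theories and $k\geq2$, the $k-1$ exponentials can be replaced by $\lceil\log_2k\rceil$, for every sufficiently large $\lambda$. At least $\lfloor\log_2k\rfloor$ exponentials are necessary. We attain this lower bound for all $k$-ary NIP theories and, under Watson's hypothesis on $\lambda$, for all NIP theories with bounded $k$-splitting when $2^r\leq k\leq 3\cdot2^{r-1}$.
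\end{abstract}
\maketitle

\section*{Introduction}

Bounded $k$-splitting, defined by Hanson in \cite{Hanson}, is a property shared by stable theories and $k$-ary theories.\footnote{We call $T$ \emph{$k$-ary} if, modulo $T$, the formulas in at most $k$ variables generate all formulas under Boolean operations.} Both kinds of theory have long indiscernible subsequences, by a theorem of Shelah \cite{Shelah} and by the Erd\H os--Rado theorem respectively. Hanson proved an extraction theorem for bounded $k$-splitting at $k$-ineffable cardinals, and asked which partition relations such theories satisfy in general.

Write $\kappa\to(\delta)_{T,\gamma,B}$ if every $\kappa$-sequence of $\gamma$-tuples in a model of $T$ has a $B$-indiscernible subsequence of order type $\delta$. Watson \cite{Watson} reduced Hanson's hypothesis to weak compactness, and proved the following in ZFC.

\begin{theorem}[Watson]\label{thm:watson}
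Let $T$ have bounded $k$-splitting and let $|B|\leq\lambda$.
\begin{enumerate}
\item If $\lambda\geq|T|+|\gamma|$, then $\beth_k(\lambda)^+\to(\lambda^+)_{T,\gamma,B}$.
\item If $\lambda^{|T|}=\lambda$ and $\gamma$ is finite, then $\beth_{k-1}(\lambda)^+\to(\lambda^++(k-1))_{T,\gamma,B}$.
\end{enumerate}
\end{theorem}

The random $k$-uniform hypergraph needs all $k-1$ exponentials, since $\beth_{k-1}(\lambda)\not\to(\lambda^+)^k_2$ \cite{EHR}. It has the independence property, but NIP by itself is of no help: Kaplan and Shelah \cite{KS} found NIP theories in which extraction is as hard as in arbitrary theories. We show that NIP and bounded $k$-splitting together reduce the number of exponentials from linear to logarithmic in $k$.

\begin{theorem}\label{thm:main}
Let $T$ have bounded $k$-splitting, put $\tau=|T|+|\gamma|$, and let $\lambda\geq|B|+2^\tau$ and $r<\omega$. Then
\begin{equation}\label{eq:goal}
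\beth_r(\lambda)^+\to(\lambda^++r)_{T,\gamma,B}
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item $k\leq r+1$ and $\lambda^\tau=\lambda$;
\item $T$ is NIP and $2\leq k\leq2^r$;
\item $T$ is NIP, $2\leq k\leq3\cdot2^{r-1}$, and $\lambda^\tau=\lambda$;
\item $T$ is NIP and $k$-ary, and $2\leq k<2^{r+1}$.
\end{enumerate}
Moreover, for each $r\geq1$ there is a countable $2^r$-ary NIP theory $T_r$ with $\beth_r(\lambda)\not\to(\lambda^+)_{T_r,1,\varnothing}$ for every infinite $\lambda$. Hence $\beth_r(\lambda)^+$ cannot be lowered in (2), (3) or (4).
\end{theorem}

Case (1) contains both parts of Theorem~\ref{thm:watson}. Applied to $2^\lambda$, it lengthens the subsequence in the first part to $(2^\lambda)^++(k-1)$. Our main contribution is (2)--(4). By (2), $\lceil\log_2k\rceil$ exponentials suffice in NIP theories, without the hypothesis $\lambda^\tau=\lambda$. By (4), the exact number for $k$-ary NIP theories is $\lfloor\log_2k\rfloor$. By (3), when $\lambda^\tau=\lambda$ this is also the exact number for NIP theories with bounded $k$-splitting and $2^r\leq k\leq3\cdot2^{r-1}$.

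For the remaining values of $k$, of which the first is $7$, our upper and lower bounds differ by one exponential, and we have not closed this gap. Nor do we decide whether $\lambda^\tau=\lambda$ can be dropped from (1) for all $r\geq1$.

The logarithm comes from a doubling argument. Each exponential lets us pass to an end-homogeneous subsequence. Using uniform definability of types over finite sets \cite{CS}, we replace the terms of this subsequence by codes, in such a way that the number of entries of a code needed to learn anything about its term doubles at every step. Bounded $k$-splitting puts a limit on this number. Uniform definability was applied earlier to finite Ramsey bounds by Chernikov, Starchenko and Thomas \cite{CST}.

\section{Preliminaries}

We work in a monster model of a complete theory $T$, with $|T|$ infinite. For a set $J$ of indices, $a_J$ is the set of entries of the tuples $a_\xi$, $\xi\in J$. For sets of ordinals, $X<Y$ means that each element of $X$ is below each element of $Y$.

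\begin{definition}[\cite{Hanson}]
The type $\tp(e_0;\ldots;e_{k-1}/A)$ \emph{$k$-splits} over $C\subseteq A$ if two finite tuples from $A$ have the same type over $C$ together with any $k-1$ of the $e_i$, but different types over $Ce_0\cdots e_{k-1}$. The theory $T$ has \emph{bounded $k$-splitting} if there is a cardinal $\sigma$ such that each such type, with the $e_i$ finite, does not $k$-split over some $C$ of size less than $\sigma$.
\end{definition}

Every $k$-ary theory has bounded $k$-splitting. A sequence is \emph{$m$-end-homogeneous over $B$} if any two increasing $m$-tuples of its terms have the same type over $B$ and the terms preceding both. For $m=0$ this is no condition.

\begin{fact}[{\cite[Lemma 2.4]{Watson}}]\label{fact:tail}
Let $T$ have bounded $k$-splitting and let $\lambda\geq|T|+|B|+|\gamma|$. A $\lambda^+$-sequence of $\gamma$-tuples which is $k$-end-homogeneous over $B$ has a $B$-indiscernible final segment.
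\end{fact}

We need a finite form of bounded $k$-splitting which counts entries rather than blocks. The compactness argument in its proof follows \cite{Hanson}. Tuples $b,b'$ have the \emph{same $\Delta$-type over $X$} if $\psi(b,c)\leftrightarrow\psi(b',c)$ holds for all $\psi\in\Delta$ and all $c$ from $X$.

\begin{lemma}\label{lem:split}
Let $T$ have bounded $k$-splitting and let $\Theta$ be a finite set of formulas $\theta(z,y)$. There are $N<\omega$ and a finite set $\Delta$ of formulas such that no tuples $e$ and $(b_l,b'_l)_{l<N}$ satisfy both of the following for every $l<N$:
\begin{enumerate}
\item[(a)] $\theta(e,b_l)$ and $\theta(e,b'_l)$ have different truth values for some $\theta\in\Theta$;
\item[(b)] $b_l$ and $b'_l$ have the same $\Delta$-type over $e'b_{<l}b'_{<l}$, for each subtuple $e'$ of $e$ with fewer than $k$ entries.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not, and let $\sigma$ be an infinite regular cardinal witnessing bounded $k$-splitting. The conditions pass to subsequences. Thus compactness gives $e$ and $(b_l,b'_l)_{l<\sigma}$ satisfying (a), and (b) for all formulas. Put $A_l=b_{<l}b'_{<l}$.

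We show by induction on the length of a subtuple $e'$ of $e$ that $b_l\equiv_{e'A_l}b'_l$ for all large $l$. For length less than $k$ this is (b). Otherwise divide $e'$ into $k$ nonempty blocks. Their type over $A_\sigma$ does not $k$-split over some $C$ with $|C|<\sigma$. For large $l$ we have $C\subseteq A_l$, and by induction $b_lc$ and $b'_lc$ have the same type over $C$ and any $k-1$ blocks, for every finite $c$ from $A_l$. Hence $b_lc\equiv_{e'}b'_lc$, as required. The case $e'=e$ contradicts (a).
\end{proof}

NIP is used only through the following theorem of Chernikov and Simon.

\begin{fact}[{\cite[Theorem 15]{CS}}]\label{fact:udtfs}
Let $T$ be NIP. For each $\theta(z,v)$ there are finitely many formulas $\psi(v,v_1,\ldots,v_h)$ such that, for every $c$ and every finite nonempty set $E$ of $v$-tuples, one of them defines $\{g\in E:\theta(c,g)\}$ within $E$, with parameters from $E$.
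\end{fact}

The next lemma removes a tuple from a formula at the cost of adding copies of the other variables. A \emph{word} in $G$ is a finite sequence from $G$, and by a \emph{letter} of a word we always mean an occurrence.

\begin{lemma}\label{lem:name}
Let $T$ be NIP and let $\Theta$ be a finite set of formulas $\theta(z,v)$. There are $n<\omega$ and a finite set $\Theta'$ of formulas in $v_{-n},\ldots,v_n$ with the following property.

Let $G$ be finite and nonempty. For each word $w$ in $G$, let $\mathbf p(w)$ be a complete type in $z$ and one copy of $v$ for each letter of $w$, such that deleting a letter restricts the type to the remaining variables. Then there are $w^-,w^+\in G^n$ and a map $\theta\mapsto\theta'$ from $\Theta$ to $\Theta'$ such that
$$
\theta\in\mathbf p(g)\iff\theta'\in\mathbf p(w^-gw^+)\qquad(g\in G).
$$
\end{lemma}

\begin{proof}
Let $n\geq1$ bound the total number of parameter tuples that Fact~\ref{fact:udtfs} requires for the members of $\Theta$. Let $\Theta'$ consist of their defining formulas, with $v_0$ substituted for $v$ and any of the $v_i$, $i\neq0$, substituted for the parameters.

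Let $w$ consist of $n+1$ consecutive listings of $G$, and realize $\mathbf p(w)$. Apply Fact~\ref{fact:udtfs} to each $\theta\in\Theta$, the realization of $z$, and the set of realizations of the copies of $v$. The parameters come from at most $n$ letters, so one listing contains none of them. Let $w^-$ and $w^+$ consist of the chosen letters to the left and to the right of this listing, padded arbitrarily to length $n$. The definitions are correct on the tuples of this listing, which gives the equivalence.
\end{proof}

\section{Extraction from limit types}\label{sec:limit}

In this section we reduce \eqref{eq:goal} to a statement about single formulas, and prove case (1) of Theorem~\ref{thm:main}. Until the end of Section~\ref{sec:nip}, fix $T,k,\gamma,B,\lambda,r$ as in that theorem, and a sequence $(a_\xi)_{\xi\in L_0}$ of $\gamma$-tuples, where $L_0=\beth_r(\lambda)^+$. Let $M\models T$ contain $B$ and the sequence, and let $\chi$ be a sufficiently large regular cardinal.

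We begin with the usual ramification by elementary submodels, as in \cite{BHT}. It will matter that end-homogeneity holds for all sets in these submodels, and not only for those definable in $M$.

\begin{lemma}\label{lem:ram}
For $1\leq j\leq r$ there are $L_j\subseteq L_{j-1}$ of order type $\beth_{r-j}(\lambda)^+$, an index $d_j\in L_{j-1}$ above $L_j$, and an increasing chain of models $\cN^j_x\prec H(\chi)$, for $x\in L_j\cup\{d_j\}$, such that:
\begin{enumerate}
\item[(a)] $\cN^j_x$ contains $M$, the sequence, $L_{j-1}$, $d_1,\ldots,d_{j-1}$, all formulas, and all elements of $B$, of $\gamma$ and of $L_j\cap x$;
\item[(b)] if $x\leq x'$ are in $L_j\cup\{d_j\}$ and $S\in\cN^j_x$, then $x\in S\iff x'\in S$;
\item[(c)] $x$ is above $L_{j-1}\cap\cN^j_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu=\beth_{r-j}(\lambda)$, so that $L_{j-1}$ has order type $(2^\mu)^+$. Take $\cN\prec H(\chi)$ of size $2^\mu$, closed under $\mu$-sequences, and containing the objects in (a) that do not depend on $x$. Choose $d_j\in L_{j-1}$ above $L_{j-1}\cap\cN$.

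At each of $\mu^+$ stages, take $\cN'\prec\cN$ of size at most $\mu$ which contains these objects and the earlier points, and includes the earlier models. The family $\{S\in\cN':d_j\in S\}$ belongs to $\cN$ and has nonempty intersection. Choose the next point $x\in\cN$ in this intersection, and put $\cN^j_x=\cN'$. Finally let $\cN^j_{d_j}$ be the union of the chain. Considering complements in $L_{j-1}$ gives (b), and considering final segments gives (c).
\end{proof}

Put $L^*=L_r\cup\{d_r,\ldots,d_1\}$. If $1\leq s\leq r$ and $\xi_1<\cdots<\xi_s$ are in $L^*$, then (b) lets us replace $\xi_s$ by $d_1$, then $\xi_{s-1}$ by $d_2$, and so on. Thus
\begin{equation}\label{eq:end}
a_{\xi_1}\cdots a_{\xi_s}\equiv_{Ba_{L^*\cap\xi_1}}a_{d_s}\cdots a_{d_1}.
\end{equation}

Put $B'=Ba_{d_r}\cdots a_{d_1}$. Call $(J,m)$ \emph{admissible} if $J$ is cofinal in $L_r$ and $(a_x)_{x\in J}$ is $m$-end-homogeneous over $B'$. For such a pair and $x\in J$, the type
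$$
\pi_x=\tp(a_xa_{x_1}\cdots a_{x_m}a_{d_r}\cdots a_{d_1}/Ba_{J\cap x})
$$
is the same for all $x_1<\cdots<x_m$ in $J$ above $x$. A formula over $Ba_J$ is \emph{frequent} if it belongs to $\pi_x$ for cofinally many $x\in J$. A \emph{limit type} is a complete type over $Ba_J$ consisting of frequent formulas. The formulas that are not frequent form an ideal, so a set of frequent formulas closed under conjunction extends to a limit type.

Below, $\varphi(v,u)$ is a formula without parameters, and $v$ is a finite tuple of the variables of these types. A \emph{$\varphi$-ladder} is a finite sequence of limit types $q_i$ and tuples $u_i$ from $Ba_J$ such that $\varphi(v,u_{i'})\in q_i\iff i\leq i'$.

\begin{lemma}\label{lem:criterion}
The sequence $(a_\xi)_{\xi\in L_0}$ has a $B$-indiscernible subsequence of order type $\lambda^++r$ under either of the following assumptions.
\begin{enumerate}
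\item[(A)] For all admissible $(J,m)$ and all $\varphi$, the limit types have only finitely many restrictions to instances of $\varphi$.
\item[(B)] $\lambda^\tau=\lambda$, and for all admissible $(J,m)$ and all $\varphi$, the $\varphi$-ladders have bounded length.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that if $(J,m)$ is admissible, then so is $(J',m+1)$ for some $J'\subseteq J$. Over a subset of $Ba_J$ of size at most $\lambda$ there are at most $\lambda$ formulas. Hence, for large $x$, the restriction of $\pi_x$ to that subset consists of frequent formulas. We can therefore choose an increasing sequence $(x_\alpha)_{\alpha<\lambda^+}$ in $J$ such that each
$$
\rho_\alpha=\pi_{x_\alpha}\res Ba_{\{x_\beta:\beta<\alpha\}}
$$
extends to a limit type. It suffices to find an unbounded set of $\alpha$ on which the $\rho_\alpha$ form a chain. Under (A) there are at most $2^\tau\leq\lambda$ limit types, so one of them extends unboundedly many $\rho_\alpha$.

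Under (B) we use Shelah's rank argument \cite{Shelah}. For a frequent formula $\psi$, let $\operatorname{rk}_\varphi(\psi)$ be the greatest height of a full binary tree of instances of $\varphi$ and their negations such that each branch, together with $\psi$, lies in a limit type. It is finite, since a relation with bounded ladders has such trees of bounded height only \cite[Lemma 6.7.9]{Hodges}. For each $\alpha$ of cofinality $\tau^+$ and each $\varphi$, choose $\psi_{\alpha,\varphi}\in\rho_\alpha$ with least $\operatorname{rk}_\varphi$. By Fodor's lemma and $\lambda^\tau=\lambda$, there is a stationary set on which $\psi_{\alpha,\varphi}=\psi_\varphi$ is independent of $\alpha$, for all $\varphi$. Suppose $\alpha,\alpha'$ are in this set, $\varphi(v,u)\in\rho_\alpha$ and $\neg\varphi(v,u)\in\rho_{\alpha'}$. Then $\psi_\varphi\wedge\varphi(v,u)$ and $\psi_\varphi\wedge\neg\varphi(v,u)$ both have rank at least that of $\psi_\varphi$, which is impossible. So these $\rho_\alpha$ form a chain.

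Starting from $(L_r,0)$, we reach an admissible pair $(J,k)$. By Fact~\ref{fact:tail}, we may assume that $(a_x)_{x\in J}$ is $B'$-indiscernible. Append $a_{d_r},\ldots,a_{d_1}$. In any increasing $n$-tuple from the longer sequence, \eqref{eq:end} lets us replace the last $s=\min(n,r)$ terms by $a_{d_s},\ldots,a_{d_1}$, and the other terms have indices in $J$. The longer sequence is therefore $B$-indiscernible.
\end{proof}

We will twice use the following observation. Suppose that in each of $N$ rounds an interval of integers is colored with a bounded number of colors, the coloring being allowed to depend on our earlier choices. If the interval is long enough, we can choose $i_l,i'_l$ of the same color in round $l$ so that
\begin{equation}\label{eq:nest}
i_0<\cdots<i_{N-1}<i'_{N-1}<\cdots<i'_0.
\end{equation}
Indeed, take the extreme points of a largest color class, and continue between them.

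\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We verify (B). Take $N,\Delta$ from Lemma~\ref{lem:split} for $\{\varphi(v,u)\}$, and suppose $(q_i,u_i)$ is a long $\varphi$-ladder. Let $e$ realize the restriction of a limit type to $v$. By \eqref{eq:end}, the type over $Ba_J$ of a subtuple $e'$ with fewer than $k\leq r+1$ entries does not depend on the limit type.

In round $l$, color $i$ by the $\Delta$-types of $u_i$ over the sets $e'b_{<l}b'_{<l}$, and put $b_l=u_{i_l}$ and $b'_l=u_{i'_l}$, with the indices as in \eqref{eq:nest}. The number of colors is bounded independently of the ladder. Now take $e$ from the limit type $q_{i'_{N-1}}$. Then $\varphi(e,y)$ separates $b_l$ from $b'_l$ for every $l$, contrary to Lemma~\ref{lem:split}.
\end{proof}

\section{Hidden codes in NIP theories}\label{sec:codes}

Assume from now on that $T$ is NIP. Our aim in this section is to code the terms with indices in $L_j$ so that fewer than $2^j$ entries of a code reveal nothing about its term.

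\begin{definition}
A \emph{system} over sets $Y_0,\ldots,Y_p$ assigns to words $w_i$ in $Y_i$ a complete type $\mathbf t(w_0;\ldots;w_p)$ over $\varnothing$. This type has a block of $n_i$ variables for each letter of $w_i$, and deleting a letter restricts it to the remaining blocks. The system is \emph{$D$-hidden} if changing a letter does not change the restriction of the type to any set of variables containing fewer than $D$ variables from the block of that letter.

Let $\Theta$ be a finite set of formulas and $K<\omega$. The system \emph{defines} $R\subseteq Y_0\times\cdots\times Y_p$ in the \emph{format} $(n_0,\ldots,n_p,K,\Theta)$ if each $Y_i$ can be partitioned into at most $K$ pieces so that, on each product of pieces, some $\theta\in\Theta$ satisfies
$$
R(y_0,\ldots,y_p)\iff\theta\in\mathbf t(y_0;\ldots;y_p).
$$
\end{definition}

A \emph{$j$-box} is a product $Y_0\times\cdots\times Y_p$ of nonempty sets, with $p\geq1$, where $Y_1<\cdots<Y_p$ are countable subsets of $L_j$ and $Y_0$ is a finite set of finite tuples from $Ba_{L_j\cap\min Y_1}$. For a formula $\varphi$ in the appropriate variables, put
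$$
R^j_\varphi(u,y_1,\ldots,y_p)\iff{}\models\varphi(a_{y_1},\ldots,a_{y_p},a_{d_j},\ldots,a_{d_1},u).
$$
Note that $R^{j+1}_\varphi(u,y_1,\ldots,y_p)$ is the same as $R^j_\varphi(u,y_1,\ldots,y_p,d_{j+1})$.

\begin{theorem}\label{thm:codes}
For each $j\leq r$ and each $\varphi$ there is a single format in which the restriction of $R^j_\varphi$ to every $j$-box is defined by some $2^j$-hidden system.
\end{theorem}

We first turn end-homogeneity into a property of ultrafilters. Let $Q$ be a finite linear order. An ultrafilter $W$ on $Y^Q$ is \emph{end-homogeneous} if, for all $t<t'$ in $Q$, the two maps
\begin{equation}\label{eq:maps}
f\mapsto(f\res Q_{<t},f(t))\qquad\text{and}\qquad f\mapsto(f\res Q_{<t},f(t'))
\end{equation}
send $W$ to the same ultrafilter. In particular, all the maps $f\mapsto f(t)$ then send $W$ to the same ultrafilter on $Y$. We identify $Y^Q$ with $Y^{|Q|}$.

\begin{lemma}\label{lem:ultra}
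Let $j<r$, let $Q_1<\cdots<Q_s$ be finite nonempty subsets of $L_{j+1}\cup\{d_{j+1}\}$, and put $x=\min Q_1$. Suppose $S\subseteq\prod_iL_j^{Q_i}$ belongs to $\cN^{j+1}_x$ and contains the tuple of inclusion maps. Then there are countable $Y_1<\cdots<Y_s$ in $L_j$ above $x$, and end-homogeneous ultrafilters $W(f_1,\ldots,f_{i-1})$ on $Y_i^{Q_i}$ for all $i\leq s$ and $f_h\in Y_h^{Q_h}$, such that
$$
\forall^*f_1\cdots\forall^*f_s\quad(f_1,\ldots,f_s)\in S.
$$
Here $\forall^*f_i$ means ``for $W(f_1,\ldots,f_{i-1})$-almost all $f_i$''.
\end{lemma}

\begin{proof}
Call $E\subseteq L_j^Q$ \emph{rich} if, above every $\xi\in L_j$, there is a countable $Y\subseteq L_j$ such that $E\cap Y^Q$ belongs to an end-homogeneous ultrafilter on $Y^Q$. We claim that $E$ is rich whenever $Q\subseteq L_{j+1}\cup\{d_{j+1}\}$ is finite and nonempty, $E$ belongs to $\cN=\cN^{j+1}_{\min Q}$, and $E$ contains the inclusion $\iota$ of $Q$.

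By elementarity it suffices to consider $\xi\in\cN$. Then $\xi<\min Q$ by Lemma~\ref{lem:ram}(c). For a finite family $\Gamma$ of subsets of $L_j^{\leq|Q|}$, call $f$ \emph{$\Gamma$-good} if no member of $\Gamma$ separates the two tuples in \eqref{eq:maps}, for any $t<t'$. If $\Gamma\in\cN$, then $\iota$ is $\Gamma$-good by Lemma~\ref{lem:ram}(a),(b). By elementarity, $E$ has a $\Gamma$-good member with range above $\xi$ for every finite $\Gamma$.

The space of $h$-tuples $\Gamma$ is compact, and the goodness of a given $f$ is a clopen condition on $\Gamma$. So for each $h$, finitely many of these members suffice. Let $Y$ be the union of their ranges, over all $h<\omega$. The sets $\{f\in E\cap Y^Q:f\text{ is $\Gamma$-good}\}$ have the finite intersection property, and any ultrafilter containing them is end-homogeneous. This proves the claim.

Put $S_s=S$, and let $S_{i-1}$ consist of those $(f_1,\ldots,f_{i-1})$ over which the fiber of $S_i$ is rich. These sets belong to $\cN^{j+1}_x$. By the claim and downward induction, $S_i$ contains the tuple of the first $i$ inclusions; in particular, $S_0$ contains the empty tuple.

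Now suppose $Y_1,\ldots,Y_{i-1}$ have been chosen. They are bounded in $L_j$, and only countably many members of $S_{i-1}$ take their values in them. For each such member, use the richness of its fiber to choose an ultrafilter and a countable set above $x$ and $Y_1,\ldots,Y_{i-1}$. Let $Y_i$ be the union of these sets. For the other tuples $(f_1,\ldots,f_{i-1})$, use the principal ultrafilter at a constant function.
\end{proof}

We next make many independent choices of the functions $f_i$, arranged in a tree. A \emph{node} is an element $\eta$ of $\mathbb Q^{\leq p+1}$. Nodes are ordered lexicographically, with each node before its extensions. Given sets $Q_0,\ldots,Q_{p+1}$, a \emph{labelling} $F$ puts a word in $Q_{|\eta|}$ at each node $\eta$. Its \emph{support}, the set of nodes with nonempty word, is required to be finite. We write $0^i$ for the node consisting of $i$ zeros.

\begin{lemma}\label{lem:tree}
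Suppose Theorem~\ref{thm:codes} holds for some $j<r$ and $\varphi$, with format $(n_0,\ldots,n_{p+1},K,\Theta)$, and put $D=2^j$. Let $Q_0\times\cdots\times Q_p$ be a finite $(j+1)$-box, and put $Q_{p+1}=\{d_{j+1}\}$. To every labelling $F$ one can assign a complete type $\mathbf s(F)$, with a block of $n_{|\eta|}$ variables for each letter at each node $\eta$, so that the following hold. In (iii) and (iv), $V$ is any set of these variables.
\begin{enumerate}
\item[(i)] Deleting a letter restricts $\mathbf s(F)$ to the remaining blocks. The type is unchanged if $F$ is moved by an isomorphism, preserving the lexicographic order, between finite subtrees closed under initial segments.
\item[(ii)] $Q_0$ has a partition into at most $K$ pieces, and for each piece there is $\theta\in\Theta$, such that for $t_0$ in that piece and all $t_i\in Q_i$, $i\geq1$,
$$
R^{j+1}_\varphi(t_0,\ldots,t_p)\iff\theta\in\mathbf s(F),
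$$
where $F$ puts the single letter $t_i$ at $0^i$ for $i\leq p+1$.
\item[(iii)] Let $Z$ be a set of nodes other than the root, containing every node of the support that extends a member of $Z$. If $V$ has fewer than $2D$ variables at nodes of $Z$, then $\mathbf s(F)\res V$ is unchanged when letters on $Z$ are changed.
\item[(iv)] Let $\eta$ be a node other than the root. If $V$ has fewer than $D$ variables at proper extensions of $\eta$, then $\mathbf s(F)\res V$ is unchanged when the last letter at $\eta$ is changed, provided its old and new values both exceed all other letters at $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ consist of all $(f_1,\ldots,f_{p+1})$ such that
$$
R^j_\varphi(t_0,f_1(t_1),\ldots,f_{p+1}(t_{p+1}))\iff R^{j+1}_\varphi(t_0,\ldots,t_p)\qquad(t_i\in Q_i).
$$
It contains the tuple of inclusions. The right-hand side is a finite truth table, so Lemma~\ref{lem:ram}(a) gives $S\in\cN^{j+1}_{\min Q_1}$. Apply Lemma~\ref{lem:ultra}. Then $Q_0\times Y_1\times\cdots\times Y_{p+1}$ is a $j$-box. Let $\mathbf t$ be a $D$-hidden system defining $R^j_\varphi$ on it in the given format.

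Given $F$, take a finite subtree closed under initial segments and containing the support. List its nodes other than the root lexicographically as $\eta_1,\ldots,\eta_h$. Let $f_\varnothing$ be the identity of $Q_0$. For any choice of $f_\eta\in Y_{|\eta|}^{Q_{|\eta|}}$ at the other nodes, apply $f_\eta$ to each letter at $\eta$, and let $w_i$ be the concatenation, in lexicographic order, of the resulting words at nodes of length $i$. Define
\begin{equation}\label{eq:s}
\psi\in\mathbf s(F)\iff\forall^*f_{\eta_1}\cdots\forall^*f_{\eta_h}\quad\psi\in\mathbf t(w_0;\ldots;w_{p+1}),
\end{equation}
where the quantifier at $\eta$ refers to $W(f_{\eta\res1},\ldots,f_{\eta\res(|\eta|-1)})$.

Ultrafilter quantifiers commute with Boolean operations, so this is a complete type. The quantifier at $\eta$ can be dropped if the formula being quantified depends on no $f_\zeta$ with $\zeta\supseteq\eta$. Hence the choice of subtree is irrelevant, and (i) follows.

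For almost all $f_i$, the values of $f_i$ lie in a single piece of $Y_i$, by end-homogeneity. The iterated quantifier along a branch is given by one ultrafilter on the tuples $(f_1,\ldots,f_{p+1})$. So for almost all of these tuples the list of pieces is the same, and the tuple lies in $S$. This gives (ii).

Call a letter \emph{exposed} if $V$ contains at least $D$ variables of its block. For $\psi$ in the variables $V$, the condition $\psi\in\mathbf t(w_0;\ldots;w_{p+1})$ depends only on the values $f_\eta(t)$ of the exposed letters. In (iii), at most one letter on $Z$ is exposed, and the other letters on $Z$ may be changed freely. Suppose the letter $t$ at $\eta\in Z$ is exposed. The quantifiers at proper extensions of $\eta$ can be dropped, after which no remaining ultrafilter depends on $f_\eta$. The part of \eqref{eq:s} following $\forall^*f_\eta$ then depends on $f_\eta$ only through $f_\eta(t)$. By end-homogeneity, $t$ can be changed as well.

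In (iv), the quantifiers at proper extensions of $\eta$ can again be dropped. What follows $\forall^*f_\eta$ then depends on $f_\eta$ only through its values on the letters at $\eta$. Now apply \eqref{eq:maps} to the old and new values of the last letter.
\end{proof}

Part (iii) doubles the threshold for sets of nodes closed upwards, but the letters in (ii) lie below one another on a single branch. We use Lemma~\ref{lem:name} to move the information in each letter to branches of its own. For $1\leq i\leq p+1$ and $s\in\mathbb Q$, define the \emph{chain}
$$
[i,s]=\{0^{i-1}\concat s\concat0^h:h\leq p+1-i\}.
$$
The chains $[i,s]$ with $s\neq0$, together with $[p+1,0]$, are pairwise incomparable in the tree order. If $Z$ is given as a finite union of chains, let $Z^\epsilon$ be obtained by replacing each $[i,s]$ by $[i,s+\epsilon]$.

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
For $j=0$, let $\mathbf t$ give the type of the actual tuples $u$ and $a_y$, restricted to the finitely many coordinates occurring in $\varphi$. Every system is $1$-hidden.

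Assume the theorem for $j<r$. First consider a finite $(j+1)$-box $Q_0\times\cdots\times Q_p$, and take $\mathbf s$ from Lemma~\ref{lem:tree}. By recursion on $i\leq p+1$ we construct:
\begin{itemize}
\item disjoint finite sets $Z_h$, $h<i$, where $Z_h$ is a union of chains $[i',s]$ with $i'\leq h+1$ and $s\neq0$;
\item for $h<i$ and $t\in Q_h$, a labelling $c_h(t)$ of $Z_h$ with one letter at each node;
\item partitions of $Q_0,\ldots,Q_p$, and a finite set $\Theta_i$ of formulas.
\end{itemize}
Let $F_i(\bar t)$ consist of $c_h(t_h)$ for $h<i$ and the letter $t_h$ at $0^h$ for $i\leq h\leq p+1$. We require that on each product of pieces, some $\theta\in\Theta_i$ satisfies
$$
R^{j+1}_\varphi(t_0,\ldots,t_p)\iff\theta\in\mathbf s(F_i(\bar t)).
$$
The sets $Z_h$ and $\Theta_i$, and a bound on the number of pieces, will depend only on the format at level $j$. For $i=0$ use Lemma~\ref{lem:tree}(ii).

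Suppose stage $i\leq p$ is complete. Put $X=Z_0\cup\cdots\cup Z_{i-1}\cup[i+1,0]$, which is the support of $F_i(\bar t)$ without $0^i$. Let $G$ be the finite set of labellings of $X$ with one letter at each node. Regard the members of $\Theta_i$ as formulas $\theta(z,v)$, where $z$ is the block at $0^i$ and $v$ lists the blocks on $X$. Take $n$ and $\Theta_{i+1}=\Theta_i'$ from Lemma~\ref{lem:name}.

For sufficiently small rationals $\epsilon_1<\cdots<\epsilon_l$, of either sign or zero, the sets $X^{\epsilon_1},\ldots,X^{\epsilon_l}$ are disjoint. The ordered subtree that they generate together with $0^i$ depends, up to isomorphism, only on $l$. Fix $t\in Q_i$. Let $\mathbf p(g_1\cdots g_l)$ be the type of the labelling with $t$ at $0^i$ and $g_h$ copied to $X^{\epsilon_h}$. By Lemma~\ref{lem:tree}(i), these types are well defined and satisfy the hypothesis of Lemma~\ref{lem:name}. We obtain words $w^-,w^+$ and a map $\Theta_i\to\Theta_{i+1}$, all depending on $t$.

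Put $Z_i=\bigcup_{0<|h|\leq n}X^{h\delta}$ for a fixed small rational $\delta>0$, and let $c_i(t)$ label these $2n$ sets, in order, by $w^-w^+$. Refine the partition of $Q_i$ according to the map $\Theta_i\to\Theta_{i+1}$. Since the formulas in $\Theta_{i+1}$ do not mention the block at $0^i$, this completes stage $i+1$.

After the last stage, add the one-node chain $[p+1,0]$, with its only possible letter, to $Z_p$ and to each $c_p(t)$. Define $\mathbf t'(w_0;\ldots;w_p)$ as the type of the following labelling: for each $i$, copy the labellings $c_i(t)$ of the successive letters $t$ of $w_i$ to sets $Z_i^\epsilon$, with small increasing $\epsilon$. The block of a letter consists of all the variables on its copy of $Z_i$. By Lemma~\ref{lem:tree}(i) this is a system, and it defines $R^{j+1}_\varphi$ in a format independent of the box. All the chains used are pairwise incomparable, so Lemma~\ref{lem:tree}(iii) applies to each $Z_i^\epsilon$. Thus $\mathbf t'$ is $2^{j+1}$-hidden.

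An arbitrary $(j+1)$-box is the union of an increasing sequence of finite ones. Take the limit of their types, numbered partitions and defining formulas along a nonprincipal ultrafilter on $\omega$. Since the format is fixed, the limit is a system with the required properties.
\end{proof}

\section{Extraction in NIP theories}\label{sec:nip}

We now prove cases (2)--(4) of Theorem~\ref{thm:main} by verifying the assumptions of Lemma~\ref{lem:criterion}. In all three cases $r\geq1$, and we put $D=2^{r-1}$. The proofs share the following construction.

Fix an admissible $(J,m)$ and a formula $\varphi(v,u)$, and put $p=m+1$. Theorem~\ref{thm:codes} at level $r-1$ gives a format, with set of formulas $\Theta$. Apply Lemma~\ref{lem:name} to $\Theta$, taking $z$ to be the block numbered $0$, to get $n$ and $\Theta'$. We regard the members of $\Theta'$ as having one block at each node of the chains $[1,h]$, $-n\leq h\leq n$. Call $[1,0]$ the \emph{central chain} and the others the \emph{side chains}. The \emph{bottom} of such a chain is its node of length $1$. These data are fixed before the choices that follow.

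Let $U$ be a finite nonempty set of $u$-tuples from $Ba_J$, let $\Lambda$ be a finite nonempty set of limit types, and let $N\geq1$. For $l<N$ and $q\in\Lambda$, choose $x_{l,q}\in J$ such that $\pi_{x_{l,q}}$ is defined over $U$ and agrees with $q$ on $\varphi(v,u)$ for all $u\in U$. We can arrange that the sets $G_l=\{x_{l,q}:q\in\Lambda\}$ satisfy $G_0<\cdots<G_{N-1}$. Put $Q_0=U$ and $Q_1=\bigcup_lG_l$, and let $Q_2<\cdots<Q_p$ be singletons in $J$ above $Q_1$. Apply Lemma~\ref{lem:tree} to this $r$-box. Below, (i)--(iv) refer to that lemma.

A node of length at least $2$ has only one possible letter, and we put it once at each such node of every chain in use. For $u\in U$ and a word $w$ in $Q_1$, let $\mathbf p(w)$ be the type of the labelling with $u$ at the root and the letters of $w$ at the bottoms of successive chains $[1,s]$. Let $G$ be $Q_1$ or one of the $G_l$. By (i), (ii) and Lemma~\ref{lem:name}, there are $\theta_u\in\Theta'$ and letters from $G$ for the bottoms of the side chains, which we call the \emph{name of $u$ in $G$}, such that
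\begin{equation}\label{eq:name}
\varphi(v,u)\in q\iff\theta_u\in\mathbf s(F)\qquad(x_{l,q}\in G).
\end{equation}
Here $F$ has $x_{l,q}$ at the bottom of the central chain, the name of $u$ at the bottoms of the side chains, and no letter at the root. The name and $\theta_u$ depend on $u$ and $G$, but not on $q$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Here $k\leq2D$, and we verify (A). Write the members of $\Theta'$ as $\theta(z,y)$, where $y$ lists the blocks at all $2n+1$ bottoms and $z$ lists the other blocks. Take $N,\Delta$ from Lemma~\ref{lem:split}. If (A) fails for $\varphi$, we can take $\Lambda$ arbitrarily large, and $U$ such that any two members of $\Lambda$ disagree on $\varphi(v,u)$ for some $u\in U$.

We build the words at the bottoms in $N$ rounds. In round $l$, for $q\in\Lambda$ and $u\in U$, consider appending $x_{l,q}$ to the central word and the name of $u$ in $G_l$ to the side words. This adds one copy of $y$. For a subtuple $z'$ of $z$ with fewer than $k$ variables, consider the resulting type in $z'$ and all the copies of $y$, old and new. The new letters exceed all the earlier ones, so (iv) applies as follows.
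\begin{itemize}
\item If $z'$ has fewer than $D$ variables on the central chain, then for fixed $u$ this type does not depend on $q$.
\item Otherwise $z'$ has fewer than $D$ variables on the side chains, and for fixed $q$ the type does not depend on $u$.
\end{itemize}
Color $q$ by the $\Delta$-types of the new copy of $y$ over $z'$ and the old copies, for all $z'$ of the second kind. The number of colors is bounded independently of $\Lambda$ and $U$. So there are distinct $q,q'\in\Lambda$ of the same color. Choose $u\in U$ on which they disagree, and append first the letters for $(q,u)$ and then those for $(q',u)$.

Realize the type of the final labelling. Let $e$ realize $z$, and let $b_l,b'_l$ realize the two copies of $y$ added in round $l$. By (i) and \eqref{eq:name}, condition (a) of Lemma~\ref{lem:split} holds. Condition (b) holds for subtuples of the first kind because both copies use the same $u$, and for those of the second kind because $q,q'$ have the same color. This is a contradiction.
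\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Here $k\leq3D$, and we verify (B). This time let $y$ be the block at the bottom of the central chain, and let $z$ list all the other blocks. Take $N,\Delta$ from Lemma~\ref{lem:split} for $\Theta'$. Suppose $(q_i,u_i)$ is a long $\varphi$-ladder, let $\Lambda$ and $U$ consist of its types and tuples, and use names in $G=Q_1$.

The side chains will carry the name of a single $u\in U$, to be chosen at the end. In round $l$, consider appending $x_{l,q_i}$ to the central word. Let $z'$ be a subtuple of $z$ with fewer than $k$ variables, and consider the type in $z'$ and the copies of $y$.
\begin{itemize}
\item If $z'$ has fewer than $D$ variables on the central chain, then for fixed $u$ this type does not depend on $i$, by (iv).
\item Otherwise $z'$ has fewer than $2D$ variables on the side chains, and the type does not depend on $u$, by (iii).
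\end{itemize}
Color $i$ by the $\Delta$-types of the new copy of $y$ over $z'$ and the old copies, for all $z'$ of the second kind. The number of colors is bounded independently of the ladder. Choose $i_l,i'_l$ as in \eqref{eq:nest}, and append the letters for $q_{i_l}$ and $q_{i'_l}$.

Finally take $u=u_{i_{N-1}}$. For every $l$, the formula $\varphi(v,u)$ belongs to $q_{i_l}$ and not to $q_{i'_l}$. By \eqref{eq:name}, a realization of the final type contradicts Lemma~\ref{lem:split} as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Here $k<4D$, and we verify (A). Write the members of $\Theta'$ as Boolean combinations of a finite set $\Psi$ of formulas, each in fewer than $4D$ variables. Take any $U$ and $\Lambda$, with $N=1$.

Each $\psi\in\Psi$ has fewer than $2D$ variables on the central chain or fewer than $2D$ on the side chains. By (iii), for $F$ as in \eqref{eq:name}, the truth of $\psi\in\mathbf s(F)$ depends only on $u$ in the first case and only on $q$ in the second. If $q,q'$ give the same truth values to all $\psi$ of the second kind, then by \eqref{eq:name} they agree on $\varphi(v,u)$ for every $u\in U$. As $U$ and $\Lambda$ were arbitrary, the limit types have at most $2^{|\Psi|}$ restrictions to instances of $\varphi$.
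\end{proof}

\section{Optimality}

It remains to construct the theories $T_r$. They are finite towers of trees, in the style of Kaplan and Shelah \cite{KSexamples,KS}, and the lower bound is the stepping-up argument of Erd\H os, Hajnal and Rado \cite{EHR}. The point to check is their arity. For meet-trees, see \cite[Section 2.3.1]{Simon}.

\begin{theorem}
For each $r\geq1$ there is a countable $2^r$-ary NIP theory $T_r$ such that $\beth_r(\lambda)\not\to(\lambda^+)_{T_r,1,\varnothing}$ for every infinite $\lambda$.
\end{theorem}

\begin{proof}
Consider structures with sorts $P_1,\ldots,P_r$, in which $P_1,\ldots,P_{r-1}$ are meet-trees, $P_r$ is a linear order, and $g_i:P_i\to P_{i+1}$ is an arbitrary function for each $i<r$. In such a structure, $n$ elements generate a substructure of size $O(n)$. Finite meet-trees and finite linear orders have disjoint amalgamation. So we can amalgamate the finite structures sort by sort, and define the $g_i$ arbitrarily on new meets. Let $T_r$ be the theory of the Fra\"iss\'e limit. It eliminates quantifiers, and every structure of the above kind embeds in one of its models.

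Adjoining a point to a meet-tree of size $n$ adds at most two elements, and can be done in $O(n)$ ways. Hence a one-generated extension of one of our structures has boundedly many new elements, and is specified by boundedly many choices among $O(n)$ options. There are thus polynomially many $1$-types over finite sets, and $T_r$ is NIP.

The \emph{basic terms} are the variables and the terms $g_i(s\wedge s')$ with $s,s'$ basic of sort $P_i$. A basic term of sort $P_i$ has at most $2^{i-1}$ variables. In a tree, every finite meet is the meet of two of its arguments. The type of a tuple is therefore determined by the formulas $s\wedge s'\leq s''$ in the tree sorts and $s\leq s'$ in $P_r$, with $s,s',s''$ basic. These have at most $3\cdot2^{r-2}$ and $2^r$ variables respectively, so $T_r$ is $2^r$-ary.

By downward induction on $i$, we construct $P_i$ and a sequence in it of length $\beth_{r-i+1}(\lambda)$ with no indiscernible subsequence of length $\lambda^+$. For $i=r$, list the lexicographic order $2^\lambda$ without repetition; it has no strictly monotone sequence of length $\lambda^+$. Given such a sequence $(c_\xi)_{\xi<\mu}$ in $P_{i+1}$, let $P_i=2^{\leq\mu}$, and put $g_i(\eta)=c_\xi$ when $\eta$ has length $\xi<\mu$. Define $g_i$ arbitrarily on the $2^\mu$ leaves, and list the leaves without repetition.

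Suppose $(b_\alpha)_{\alpha<\lambda^+}$ is an indiscernible subsequence, and let $\delta_{\alpha,\beta}$ be the length of $b_\alpha\wedge b_\beta$. Two of $\delta_{0,1},\delta_{0,2},\delta_{1,2}$ are equal and the third is larger, and the same pattern holds for all increasing triples. If $\delta_{0,1}$ is the largest, then the ordinals $\delta_{n,n+1}$ strictly decrease, which is impossible. If $\delta_{0,2}$ is the largest, then $\delta_{0,2}=\delta_{2,3}=\delta_{1,2}<\delta_{0,2}$, which is also impossible. So $\delta_{1,2}$ is the largest. Then $\delta_\alpha=\delta_{\alpha,\beta}$ is independent of $\beta>\alpha$ and strictly increasing in $\alpha$. Since $c_{\delta_\alpha}=g_i(b_\alpha\wedge b_\beta)$ for every $\beta>\alpha$, the subsequence $(c_{\delta_\alpha})_{\alpha<\lambda^+}$ is indiscernible, a contradiction. The case $i=1$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}
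\bibitem{BHT} J. E. Baumgartner, A. Hajnal and S. Todor\v cevi\'c, \emph{Extensions of the Erd\H os--Rado theorem}, in Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993, 1--17.
\bibitem{CS} A. Chernikov and P. Simon, \emph{Externally definable sets and dependent pairs II}, Trans. Amer. Math. Soc. 367 (2015), 5217--5235.
\bibitem{CST} A. Chernikov, S. Starchenko and M. E. M. Thomas, \emph{Ramsey growth in some NIP structures}, arXiv:1609.05951.
\bibitem{EHR} P. Erd\H os, A. Hajnal and R. Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. 16 (1965), 93--196.
\bibitem{Hanson} J. E. Hanson, \emph{Indiscernible extraction at small large cardinals from a higher-arity stability notion}, arXiv:2506.19147.
\bibitem{Hodges} W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.
\bibitem{KSexamples} I. Kaplan and S. Shelah, \emph{Examples in dependent theories}, arXiv:1009.5420.
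\bibitem{KS} I. Kaplan and S. Shelah, \emph{A dependent theory with few indiscernibles}, Israel J. Math. 202 (2014), 59--103.
\bibitem{Shelah} S. Shelah, \emph{Classification Theory and the Number of Non-Isomorphic Models}, 2nd ed., North-Holland, 1990.
\bibitem{Simon} P. Simon, \emph{A Guide to NIP Theories}, Cambridge University Press, 2015.
\bibitem{Watson} C. Watson, \emph{Indiscernible extraction for theories with bounded $k$-splitting}, arXiv:2610.22002.
\end{thebibliography}

\end{document}
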